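\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\def\a{\mathsf a}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\O{\mathcal O}
\def\P{\mathsf P}
\def\R{\mathbb R}
\def\ltwo{\mathsf L^2}
\def\e{\mathrm e}
\def\d{\mathrm d}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{\mathsf{Im}}
\DeclareMathOperator{\re}{\mathsf{Re}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{{\Large\textbf{A short proof of the threshold asymptotics of the spectral shift
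function for magnetic Dirac operators}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_0$ be a Dirac operator in $\R^3$ with mass $m$ and a variable magnetic field of fixed
direction, and let $V\ge0$ be a matrix potential decaying like $|x|^{-\nu}$, $\nu>3$. We give a
short proof of Tiedra de Aldecoa's asymptotics near $\pm m$ for the spectral shift function of the
pair $(H_0\pm V,H_0)$. All remainders are estimated in the operator norm, and one trace is
computed exactly. The proof also shows that a single scalar Berezin-Toeplitz operator governs both
sides of a threshold for every $\nu>3$. The generalised Levinson theorem then follows without any
additional decay hypothesis on $V$.
\end{abstract}

\tableofcontents

%--------------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------------

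A magnetic field of fixed direction and nonzero mean changes the nature of the thresholds $\pm m$ of
the Dirac operator in $\H:=\ltwo(\R^3;\C^4)$. The motion across the field has infinitely many zero
modes, and each of them carries a one-dimensional Dirac operator whose resolvent is singular at
$\pm m$. As a result, even a compactly supported potential can make the spectral shift function
diverge at these energies.

This divergence was described by Tiedra de Aldecoa \cite[Thms.~6.5 and 6.14]{Tie09}, and the aim of
the present paper is to prove his result in a simpler way. The method of \cite{Tie09} goes back to
Fern\'andez and Raikov \cite{FR04}, who treated Schr\"odinger operators with a constant field, and
to Raikov \cite{Rai10}, who treated Pauli operators. It is surveyed in \cite{BBR14} and adapted to
obstacles in \cite{BR19}. For the related accumulation of resonances, see \cite{BBR07,Sam12}.

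The setting and the results are as follows. The unperturbed operator is
$$
H_0=\alpha_1\Pi_1+\alpha_2\Pi_2+\alpha_3P_3+\beta m,\qquad m>0,
$$
with an admissible magnetic field $(0,0,b(x_1,x_2))$ (Section \ref{Unperturbed}). The perturbed
operators are $H_\pm:=H_0\pm V$, under the hypotheses of \cite{Tie09} (Section \ref{Perturbed}), and
$\xi(\,\cdot\,;H_\pm,H_0)$ is their spectral shift function (Section \ref{SSF}). We write the
thresholds as $\tau m$ with $\tau\in\{+,-\}$. Let $p$ be the projection onto the zero modes in
$\ltwo(\R^2)$, and set
\begin{equation}\label{omega}
\begin{gathered}
W_+(x_\perp):=\int_\R\d x_3\,V_{11}(x_\perp,x_3),\qquad
W_-(x_\perp):=\int_\R\d x_3\,V_{33}(x_\perp,x_3),\\
c_\tau(z):=\frac i2\,\frac{\sqrt{z+\tau m}}{\sqrt{z-\tau m}}\,,\qquad
\omega_\tau(\lambda):=c_\tau(\lambda)\,pW_\tau p,
\end{gathered}
\end{equation}
where $\im z\ge0$ and the square roots have their arguments in $[0,\pi/2]$. Theorem \ref{thm_in}
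bounds $\xi(\lambda;H_\pm,H_0)$ from above and from below, as $\lambda\to\tau m$ with $|\lambda|<m$,
by eigenvalue counting functions of $\omega_\tau(\lambda)$. Theorem \ref{thm_out} gives such bounds
for $|\lambda|>m$ in terms of $\Tr\arctan[s^{-1}\Omega(\lambda)]$, where $s$ is arbitrarily close to
$1$ and $\Omega(\lambda)$ is a Berezin-Toeplitz operator with an $8\times8$ matrix symbol depending
on $\lambda$. All errors are $\O(1)$. These are the two theorems of \cite{Tie09}.

Theorem \ref{thm_out} states in addition that $\Omega(\lambda)$ can be replaced by
$|\omega_\tau(\lambda)|$ for every decay rate $\nu>3$. In \cite[Prop.~6.16]{Tie09}, the error in the
corresponding replacement is shown to be bounded only when $V$ decays faster along the field. The
leading terms and the generalised Levinson theorem follow in Corollary \ref{Levinson}.

We keep the frame of \cite{FR04,Rai10,Tie09}: Pushnitski's representation of $\xi$, the projection
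onto the zero modes, Weyl's inequalities, and the exchange of $LL^*$ for $L^*L$. The simplification
comes from two changes.
\begin{enumerate}
\item[(i)] In \cite{Tie09}, pieces are removed in several stages from both the real and the imaginary
part of the weighted resolvent, and this is controlled by Schatten norms. Here we apply Weyl's
inequalities to the real part only. For this it is enough that the weighted resolvent be the sum of
one explicit singular term and a norm continuous family of compact operators. (Such splittings,
with a holomorphic remainder, are used for exponentially decaying potentials in
\cite{BBR07,Sam12}.)
\item[(ii)] The imaginary part is kept whole, and its trace is computed exactly. With
$\kappa=\sqrt{\lambda^2-m^2}$, this trace is $\O(\kappa^{-1})$. Once the linear term of $\arctan$ is
subtracted, errors of size $\O(\kappa)$ in the \emph{operator norm} therefore contribute only $\O(1)$
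(Lemma \ref{arctan}).
\end{enumerate}
Thus we do not need the diamagnetic inequality and the $S_4$ estimates based on it, the trace norm
bound of \cite{BPR04} for the one-dimensional resolvent, the limiting absorption principle of
\cite{RT07}, or the comparison of effective operators through the Lifshits-Krein formula. Apart from
textbook facts, the two theorems rely only on the properties of $H_0$ and $p$ recalled in Section
\ref{Unperturbed} and on Pushnitski's general formula, which here as in \cite{Tie09} defines $\xi$
pointwise. No result of \cite{Tie09} is used.

We end with some notations. We write $x=(x_\perp,x_3)\in\R^2\times\R$ and
$\langle\,\cdot\,\rangle:=(1+|\cdot|^2)^{1/2}$. The spectral measure of a selfadjoint operator $A$ is
$E^A(\,\cdot\,)$, $\Tr$ is the trace of operators, and $\tr$ is the trace of matrices. The first and
third vectors of the canonical basis of $\C^4$ are called $e_+$ and $e_-$, and
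$$
J_\tau:=e_\tau e_\tau^*,\qquad J:=J_++J_-,\qquad F:=e_+e_-^*+e_-e_+^*.
$$
The sign $\tau$ of the threshold is always independent of the sign $\pm$ of the perturbation.

%--------------------------------------------------------------------------
\section{Unperturbed operator}\label{Unperturbed}
%--------------------------------------------------------------------------

The field is admissible in the sense of \cite{Rai10}. This means that
$b=b_0+\Delta\widetilde\varphi$, where $b_0>0$ is a constant and $\widetilde\varphi\in C^2(\R^2;\R)$
has bounded derivatives of orders $0$, $1$ and $2$. Put
$$
\varphi:=\tfrac14b_0|x_\perp|^2+\widetilde\varphi,\qquad
\Pi_1:=-i\partial_1+\partial_2\varphi,\qquad
\Pi_2:=-i\partial_2-\partial_1\varphi,\qquad P_3:=-i\partial_3.
$$
The closures $\a$ and $\a^*$ of $\Pi_1-i\Pi_2$ and $\Pi_1+i\Pi_2$, defined on $C_0^\infty(\R^2)$, are
mutually adjoint in $\ltwo(\R^2)$. In the standard representation of the Dirac matrices,
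\begin{equation}\label{matrix}
H_0=\begin{pmatrix}
m&0&P_3&\a\\
0&m&\a^*&-P_3\\
P_3&\a&-m&0\\
\a^*&-P_3&0&-m
\end{pmatrix}.
\end{equation}
This operator is essentially selfadjoint on $C_0^\infty(\R^3;\C^4)$, and its spectrum is
$\R\setminus(-m,m)$ (see \cite[Sec.~2.1]{RT07}). Let $p$ be the orthogonal projection onto
$\ker\a^*$, let $\osc\widetilde\varphi:=\sup\widetilde\varphi-\inf\widetilde\varphi$, and set
$$
\zeta:=2b_0\,\e^{-2\osc\widetilde\varphi},\qquad
I:=\big(-\sqrt{m^2+\zeta},\sqrt{m^2+\zeta}\,\big).
$$

\begin{Proposition}[Sections 2.2 and 2.3 of \cite{Rai10}]\label{zero_modes}
One has $\ker\a=\{0\}$, and the spectra of $\a\a^*$ and $\a^*\a$ lie in $\{0\}\cup[\zeta,\infty)$.
The projection $p$ has a continuous integral kernel, and
$$
\rho(x_\perp):=p(x_\perp,x_\perp)=\int_{\R^2}\d x_\perp'\,|p(x_\perp,x_\perp')|^2
\le\frac{b_0}{2\pi}\,\e^{2\osc\widetilde\varphi}.
$$
\end{Proposition}

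Let $\P:=(p\otimes1)J$ and $\P^\perp:=1-\P$, and let $D:=FP_3+m(J_+-J_-)$ be the free
one-dimensional Dirac operator in $\ltwo(\R;J\C^4)$. By \eqref{matrix}, one has
$H_0(u\otimes v)=u\otimes Dv$ for $u\in\ker\a^*$ and $v$ in the domain of $D$. So $\P$ reduces $H_0$,
and $H_0$ acts as $1\otimes D$ in $\P\H$. Moreover, for $\psi\in C_0^\infty(\R^3;\C^4)$,
\begin{align*}
\|H_0\psi\|^2
&=\|\a^*\psi_1\|^2+\|\a\psi_2\|^2+\|\a^*\psi_3\|^2+\|\a\psi_4\|^2+\|P_3\psi\|^2+m^2\|\psi\|^2\\
&\ge\zeta\|\P^\perp\psi\|^2+m^2\|\psi\|^2.
\end{align*}
The inequality extends to the domain of $H_0$. Hence the part of $H_0$ in $\P^\perp\H$ has no
spectrum in $I$.

For $\im z\ge0$, let $k\equiv k(z):=\sqrt{z-m}\,\sqrt{z+m}$, with the roots chosen as in
\eqref{omega}. The function $k$ is continuous, $\im k>0$ if $\im z>0$, and
$c_\tau(z)=i(z+\tau m)/(2k)$ for $z\ne\pm m$. If $\im z>0$, then
$(D-z)^{-1}=(D+z)(P_3^2-k^2)^{-1}$, and $(P_3^2-k^2)^{-1}$ is the convolution with
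$i\e^{ik|y|}/(2k)$. Thus $(D-z)^{-1}$ is the convolution with
\begin{equation}\label{kernel}
r_z(y):=\e^{ik|y|}\big(c_+(z)J_++c_-(z)J_-+\tfrac i2\sgn(y)F\big),\qquad y\in\R.
\end{equation}

%--------------------------------------------------------------------------
\section{Perturbed operator}\label{Perturbed}
%--------------------------------------------------------------------------

The following hypothesis is the one under which the theorems of \cite{Tie09} are stated. It is in
force in the rest of the paper.

\begin{Assumption}\label{assumption}
The function $V$ is continuous on $\R^3$, takes values in the hermitian $4\times4$ matrices, and
satisfies
\begin{equation}\label{decay}
0\le V(x)\le{\rm Const.}\,\langle x\rangle^{-\nu}\quad\hbox{for some }\nu>3.
\end{equation}
Moreover, for real $z\notin\sigma(H_0)\cup\sigma(H_\pm)$,
\begin{equation}\label{cubes}
(H_\pm-z)^{-3}-(H_0-z)^{-3}\quad\hbox{is trace class.}
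\end{equation}
\end{Assumption}

Condition \eqref{cubes} serves only to introduce the spectral shift function. Our estimates use
\eqref{decay} alone.

\begin{Lemma}\label{compact}
The operator $V^{1/2}f(H_0)$ is compact for each bounded Borel function $f$ vanishing at infinity,
and $V^{1/2}E^{H_0}(I)$ is Hilbert-Schmidt.
\end{Lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R^3)$. Since $\nabla\varphi$ is locally bounded, one has
$$
\textstyle\|\nabla(\chi\psi)\|=\big\|\sum_j\alpha_j\partial_j(\chi\psi)\big\|
\le{\rm Const.}\,\|(H_0-i)\psi\|,\qquad\psi\in C_0^\infty(\R^3;\C^4).
$$
So $\chi(H_0-i)^{-1}$ is compact by Rellich's theorem. The first claim follows by approximating
$V^{1/2}$ and $f$ uniformly by bounded functions with compact support. Next, $D^2=P_3^2+m^2$ gives
$E^{H_0}(I)=\big[p\otimes E^{P_3}\big((-\sqrt\zeta,\sqrt\zeta)\big)\big]J$. The squared
Hilbert-Schmidt norm of $V^{1/2}E^{H_0}(I)$ is therefore
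$\pi^{-1}\sqrt\zeta\int_{\R^3}\d x\,\rho(x_\perp)\tr[V(x)J]<\infty$.
\end{proof}

In particular, the spectrum of $H_\pm$ in $(-m,m)$ is discrete, so that numbers $z$ as in
\eqref{cubes} exist.

%--------------------------------------------------------------------------
\section{Spectral shift function}\label{SSF}
%--------------------------------------------------------------------------

By \eqref{cubes}, there is a locally integrable function $\xi(\,\cdot\,;H_\pm,H_0)$ such that
$$
\Tr\big[f(H_\pm)-f(H_0)\big]=\int_\R\d\lambda\,f'(\lambda)\,\xi(\lambda;H_\pm,H_0),
\qquad f\in C_0^\infty(\R)
$$
(see \cite[Sec.~8.11]{Yaf92}). This formula determines $\xi$ almost everywhere up to an additive
constant, which plays no role in estimates with error $\O(1)$.

For a compact selfadjoint operator $X$ and $s>0$, put
$n_\pm(s;X):=\rank E^{\pm X}\big((s,\infty)\big)$. Let $\d\mu(t):=\pi^{-1}(1+t^2)^{-1}\d t$, and let
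$T(z):=V^{1/2}(H_0-z)^{-1}V^{1/2}$ be the weighted resolvent. The next result is due to Pushnitski
\cite{Pus97,Pus01}. It is \cite[Thm.~8.1]{Pus01} for a perturbation of fixed sign and the function
$\lambda\mapsto(z-\lambda)^{-3}$, and it holds for any selfadjoint $H_0$, bounded $V\ge0$ and open
interval $I$.

\begin{Theorem}[Pushnitski]\label{Push}
Suppose that $V^{1/2}(|H_0|+1)^{-1/2}$ is compact, that $V^{1/2}E^{H_0}(I)$ is Hilbert-Schmidt, and
that \eqref{cubes} holds for some real $z\notin\sigma(H_0)\cup\sigma(H_\pm)$. Then, for almost every
$\lambda\in I$, the norm limit $T(\lambda+i0)$ exists and, with a suitable additive constant in $\xi$,
\begin{equation}\label{rep}
\xi(\lambda;H_\pm,H_0)
=\pm\int_\R\d\mu(t)\,n_\mp\big(1;\re T(\lambda+i0)+t\im T(\lambda+i0)\big).
\end{equation}
\end{Theorem}

The theorem applies by Lemma \ref{compact}. Proposition \ref{decomposition} below, with \eqref{Weyl}
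and \eqref{average}, shows that the right-hand side of \eqref{rep} is defined and finite for
\emph{every} $\lambda\in I\setminus\{\pm m\}$. From now on $\xi(\lambda;H_\pm,H_0)$ denotes this
representative, which is also the one used in \cite{Tie09}.

For a positive compact operator $X$, let $\ell_1(X)\ge\ell_2(X)\ge\cdots$ be its nonzero eigenvalues,
repeated according to multiplicity and followed by zeros if they are finite in number. We use Weyl's
inequalities in the two forms
\begin{equation}\label{Weyl}
n_\pm(s_1+s_2;X+Y)\le n_\pm(s_1;X)+n_\pm(s_2;Y),\qquad|\ell_j(X)-\ell_j(Y)|\le\|X-Y\|,
\end{equation}
the first for selfadjoint and the second for positive compact operators. Also, if $X\ge0$ is trace
class, summing $\mu(\{t\mid\pm t\ell>s\})=\pi^{-1}\arctan(\ell/s)$ over its eigenvalues $\ell$ gives
\begin{equation}\label{average}
\int_\R\d\mu(t)\,n_\pm(s;tX)=\pi^{-1}\Tr\arctan(s^{-1}X),\qquad s>0.
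\end{equation}
The following elementary lemma takes the place of trace norm estimates.

\begin{Lemma}\label{arctan}
Let $X$ and $Y$ be positive trace class operators, possibly in different Hilbert spaces, with
$|\ell_j(X)-\ell_j(Y)|\le\delta$ for all $j$. Then
$$
|\Tr\arctan X-\Tr\arctan Y|\le|\Tr X-\Tr Y|+\delta\,(\Tr X+\Tr Y).
$$
\end{Lemma}

\begin{proof}
The function $h(t):=t-\arctan t$ satisfies $0\le h'(t)=t^2/(1+t^2)\le t$ for $t\ge0$. Hence
$|h(\ell_j(X))-h(\ell_j(Y))|\le\delta\big(\ell_j(X)+\ell_j(Y)\big)$, and it remains to sum over $j$.
\end{proof}

%--------------------------------------------------------------------------
\section{Decomposition of the weighted resolvent}
%--------------------------------------------------------------------------

Let $g$ be a measurable function on $\R^2$ with values in the $4\times4$ matrices, such that
\begin{equation}\label{growth}
|g(y,y')|\le K\langle y\rangle\langle y'\rangle
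\end{equation}
for some constant $K$. We denote by $\Op(g)$ the operator in $\H$ with integral kernel
$$
V^{1/2}(x)\,p(x_\perp,x_\perp')\,g(x_3,x_3')\,V^{1/2}(x').
$$
The next lemma rests on two factorisations, which appear for particular kernels in
\cite[Sec.~6]{Tie09}.

\begin{Lemma}\label{Op}
\begin{enumerate}
\item[(a)] The operator $\Op(g)$ is compact, and $\|\Op(g)\|\le{\rm Const.}\,K$. If $g_n\to g$
pointwise and all $g_n$ satisfy \eqref{growth} with the same $K$, then $\Op(g_n)\to\Op(g)$ in norm.
\item[(b)] Let $g(y,y')=\Psi(y)\Psi(y')^*$, where $\Psi$ is a bounded continuous function with values
in the $4\times n$ matrices. Then $\Op(g)$ is positive and trace class, with
$$
\Tr\Op(g)=\int_{\R^3}\d x\,\rho(x_\perp)\tr\big[V(x)g(x_3,x_3)\big],
$$
and it has the same eigenvalues $\ell_j$ as the operator
$p\big(\int_\R\d x_3\,\Psi(x_3)^*V(\,\cdot\,,x_3)\Psi(x_3)\big)p$ in $\ltwo(\R^2;\C^n)$.
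\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix $\nu'\in(3,\nu)$ and put $w(x_\perp):=\langle x_\perp\rangle^{-(\nu-\nu')/2}$. The function
$M:=V^{1/2}w^{-1}\langle x_3\rangle^{\nu'/2}$ is bounded, and
$\Op(g)=M(wpw\otimes\widetilde g)M$, where $\widetilde g$ is the operator in $\ltwo(\R;\C^4)$ with
kernel $\langle y\rangle^{-\nu'/2}g(y,y')\langle y'\rangle^{-\nu'/2}$. Since $\rho$ is bounded,
$\chi p$ is Hilbert-Schmidt for each $\chi\in\ltwo(\R^2)$; since $w$ vanishes at infinity, $wp$ is
thus compact. Since $\langle y\rangle^{2-\nu'}$ is integrable, $\widetilde g$ has Hilbert-Schmidt
norm at most ${\rm Const.}\,K$, and $\widetilde g_n\to\widetilde g$ in that norm by dominated
convergence.

(b) The two operators are $LL^*$ and $L^*L$, where $L:\ltwo(\R^2;\C^n)\to\H$ has the kernel
$V^{1/2}(x)\Psi(x_3)p(x_\perp,x_\perp')$. The squared $\ltwo$ norm of this kernel is the stated
integral, which is finite because $\rho$ is bounded and $V$ is integrable.
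\end{proof}

For real $\lambda$ with $|\lambda|>m$, the number $k=\sgn(\lambda)\sqrt{\lambda^2-m^2}$ is real,
$c_\tau(\lambda)=i|c_\tau(\lambda)|$, and $|c_+(\lambda)c_-(\lambda)|=\frac14$. For such $\lambda$ we
set
$$
\Gamma:=|c_+(\lambda)|J_++|c_-(\lambda)|J_-
=\frac{\diag\big(|\lambda+m|,0,|\lambda-m|,0\big)}{2\sqrt{\lambda^2-m^2}}\,.
$$
Finally, let $U:=\{z\in\C\mid\im z>0\}\cup I$.

\begin{Proposition}\label{decomposition}
\begin{enumerate}
\item[(a)] There is a norm continuous family of compact operators $C_\tau(z)$,
$z\in U\setminus\{-\tau m\}$, such that
\begin{equation}\label{pole}
T(z)=c_\tau(z)\Op(J_\tau)+C_\tau(z),\qquad\im z>0.
\end{equation}
In particular, $T(\lambda+i0)$ exists and is given by \eqref{pole} for each
$\lambda\in I\setminus\{\pm m\}$.
\item[(b)] The operator $B(\lambda):=\im T(\lambda+i0)$ vanishes if $|\lambda|<m$. If $\lambda\in I$
and $|\lambda|>m$, then
\begin{equation}\label{imaginary}
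B(\lambda)=\Op\big(\cos(k(y-y'))\,\Gamma+\tfrac i2\sin(k(y-y'))F\big).
\end{equation}
This operator is positive and trace class, and
$\Tr B(\lambda)=\Tr|\omega_+(\lambda)|+\Tr|\omega_-(\lambda)|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) By Section \ref{Unperturbed}, one has $T(z)=\Op\big(r_z(y-y')\big)+T^\perp(z)$, with
\begin{align*}
T^\perp(z)&:=V^{1/2}(H_0-z)^{-1}\P^\perp V^{1/2}\\
&\phantom:=V^{1/2}(H_0-i)^{-1}\big[1+(z-i)(H_0-z)^{-1}\big]\P^\perp V^{1/2}.
\end{align*}
The factor $V^{1/2}(H_0-i)^{-1}$ is compact, and the part of $H_0$ in $\P^\perp\H$ has no spectrum in
$I$. So $T^\perp(z)$ is compact, norm continuous on $U$, and selfadjoint for $z\in I$. Next,
\eqref{kernel} gives
$$
r_z(y)-c_\tau(z)J_\tau
=-\frac{z+\tau m}2\Big(\int_0^{|y|}\d t\,\e^{ikt}\Big)J_\tau
+\e^{ik|y|}\big(c_{-\tau}(z)J_{-\tau}+\tfrac i2\sgn(y)F\big).
$$
The right-hand side is continuous in $z\in U\setminus\{-\tau m\}$. Since $\im k\ge0$, it is bounded
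by ${\rm Const.}\,\langle y\rangle$, locally uniformly in $z$. As
$\langle y-y'\rangle\le2\langle y\rangle\langle y'\rangle$, Lemma \ref{Op}(a) gives the claim.

(b) If $|\lambda|<m$, then $\lambda\notin\sigma(H_0)$ and $T(\lambda)$ is selfadjoint. If
$|\lambda|>m$, then $r_\lambda(y)=i\e^{ik|y|}\big(\Gamma+\frac12\sgn(y)F\big)$, so that
$$
\tfrac1{2i}\big(r_\lambda(y)-r_\lambda(-y)^*\big)=\cos(ky)\,\Gamma+\tfrac i2\sin(ky)F.
$$
This proves \eqref{imaginary}, because $T^\perp(\lambda)$ is selfadjoint. Since
$\Gamma^{1/2}F\,\Gamma^{1/2}=\frac12F$, the kernel in \eqref{imaginary} equals $\Phi(y)\Phi(y')^*$,
where $\Phi$ is the $4\times2$ matrix of plane waves
$$
\Phi(y):=2^{-1/2}\,\Gamma^{1/2}\big(\e^{iky}(e_++e_-),\ \e^{-iky}(e_+-e_-)\big).
$$
By Lemma \ref{Op}(b), $B(\lambda)$ is positive, and its trace is
$$
\int_{\R^3}\d x\,\rho(x_\perp)\tr[V(x)\Gamma]
=|c_+(\lambda)|\Tr(pW_+p)+|c_-(\lambda)|\Tr(pW_-p),
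$$
as claimed.
\end{proof}

%--------------------------------------------------------------------------
\section{Proof of the main results}
%--------------------------------------------------------------------------

We first remove the real part of $C_\tau$ from \eqref{rep}. This step is the same on both sides of the
threshold. For $s>0$ and $\lambda\in I\setminus\{\pm m\}$, put
$$
Y_t(\lambda):=\big(\re c_\tau(\lambda)\big)\Op(J_\tau)+tB(\lambda),\qquad
\mathcal N_\pm(s,\lambda):=\int_\R\d\mu(t)\,n_\pm\big(s;Y_t(\lambda)\big).
$$

\begin{Proposition}\label{reduction}
For each $\varepsilon\in(0,1)$ one has, as $\lambda\to\tau m$,
$$
\mathcal N_\mp(1+\varepsilon,\lambda)+\O(1)\le\pm\xi(\lambda;H_\pm,H_0)
\le\mathcal N_\mp(1-\varepsilon,\lambda)+\O(1).
$$
\end{Proposition}

\begin{proof}
By \eqref{pole}, the operator in \eqref{rep} is $Y_t(\lambda)+A(\lambda)$, with
$A(\lambda):=\re C_\tau(\lambda)$. Omitting $\lambda$, we get from \eqref{Weyl}
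$$
n_\mp(1+\varepsilon;Y_t)-n_\pm(\varepsilon;A)\le n_\mp(1;Y_t+A)
\le n_\mp(1-\varepsilon;Y_t)+n_\mp(\varepsilon;A).
$$
For $\lambda$ close to $\tau m$ one has $\|A(\lambda)-A(\tau m)\|<\varepsilon/2$, and so
$n_\pm\big(\varepsilon;A(\lambda)\big)\le n_\pm\big(\varepsilon/2;A(\tau m)\big)$ for both signs.
These bounds are finite because $A(\tau m)$ is compact. We conclude by integrating with respect to
the probability measure $\mu$.
\end{proof}

Only the first term of $Y_t(\lambda)$ is present when $|\lambda|<m$, and only the second when
$|\lambda|>m$.

\subsection{The case $\boldsymbol{|\lambda|<m}$}

In the gap, the operators \eqref{omega} are
$$
\omega_+(\lambda)=\tfrac12\big(\tfrac{m+\lambda}{m-\lambda}\big)^{1/2}pW_+p\ge0,\qquad
\omega_-(\lambda)=-\tfrac12\big(\tfrac{m-\lambda}{m+\lambda}\big)^{1/2}pW_-p\le0.
$$

\begin{Theorem}\label{thm_in}
Under Assumption \ref{assumption}, let $\varepsilon\in(0,1)$. As $\lambda\nearrow m$, one has
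$\xi(\lambda;H_+,H_0)=\O(1)$ and
$$
-n_+\big(1-\varepsilon;\omega_+(\lambda)\big)+\O(1)\le\xi(\lambda;H_-,H_0)
\le-n_+\big(1+\varepsilon;\omega_+(\lambda)\big)+\O(1).
$$
As $\lambda\searrow-m$, one has $\xi(\lambda;H_-,H_0)=\O(1)$ and
$$
n_-\big(1+\varepsilon;\omega_-(\lambda)\big)+\O(1)\le\xi(\lambda;H_+,H_0)
\le n_-\big(1-\varepsilon;\omega_-(\lambda)\big)+\O(1).
$$
\end{Theorem}

\begin{proof}
Here $Y_t(\lambda)=c_\tau(\lambda)\Op(J_\tau)$. By Lemma \ref{Op}(b) with $\Psi=e_\tau$, the operators
$\Op(J_\tau)$ and $pW_\tau p$ have the same nonzero eigenvalues. So
$\mathcal N_\pm(s,\lambda)=n_\pm\big(s;\omega_\tau(\lambda)\big)$, and in particular
$\mathcal N_{-\tau}(s,\lambda)=0$. The four claims are now Proposition \ref{reduction}.
\end{proof}

\subsection{The case $\boldsymbol{|\lambda|>m}$}

Let $\kappa:=|k|=\sqrt{\lambda^2-m^2}$, and let $\Psi_\lambda$ be the $4\times8$ matrix
$\Psi_\lambda(y):=\big(\cos(\kappa y)\,\Gamma^{1/2},\ \sin(\kappa y)\,\Gamma^{1/2}\big)$. In our
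notations, the effective operator of \cite[Sec.~6.2]{Tie09} is
$$
\Omega(\lambda):=p\Big(\int_\R\d x_3\,\Psi_\lambda(x_3)^*V(\,\cdot\,,x_3)\Psi_\lambda(x_3)\Big)p
\qquad\hbox{in }\ltwo(\R^2;\C^8).
$$

\begin{Proposition}\label{comparison}
Let $s>0$. As $\lambda\to\tau m$ with $|\lambda|>m$, the three numbers
$$
\Tr\arctan\big[s^{-1}B(\lambda)\big],\qquad\Tr\arctan\big[s^{-1}\Omega(\lambda)\big],\qquad
\Tr\arctan\big[s^{-1}|\omega_\tau(\lambda)|\big]
$$
differ from each other by $\O(1)$.
\end{Proposition}

\begin{proof}
We omit $\lambda$, and note that $\kappa\to0$, $|c_\tau|=\O(\kappa^{-1})$ and
$|c_{-\tau}|=\O(\kappa)$.

(i) By Lemma \ref{Op}(b), $\Omega$ has the same eigenvalues $\ell_j$ as
$\widetilde\Omega:=\Op\big(\cos(\kappa(y-y'))\,\Gamma\big)$. The kernels defining $B$ and
$\widetilde\Omega$ agree for $y=y'$, so that
\begin{equation}\label{traces}
\Tr\Omega=\Tr B=\Tr|\omega_\tau|+\O(\kappa)=\O(\kappa^{-1}).
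\end{equation}
Their difference $\frac i2\sin(k(y-y'))F$ is bounded by $\kappa\langle y\rangle\langle y'\rangle$.
Thus Lemma \ref{Op}(a) and \eqref{Weyl} give $\ell_j(B)-\ell_j(\Omega)=\O(\kappa)$, uniformly in
$j$. By \eqref{traces} and Lemma \ref{arctan}, the first two numbers differ by $\O(1)$.

(ii) Let $X:=\Op\big(|c_\tau|\cos(\kappa y)\cos(\kappa y')J_\tau\big)$. Then
$$
\widetilde\Omega-X=\Op\big(|c_\tau|\sin(\kappa y)\sin(\kappa y')J_\tau
+|c_{-\tau}|\cos(\kappa(y-y'))J_{-\tau}\big)
$$
has norm $\O(\kappa)$ by Lemma \ref{Op}(a). By Lemma \ref{Op}(b) with
$\Psi(y)=|c_\tau|^{1/2}\cos(\kappa y)e_\tau$, the operator $X$ has the same eigenvalues $\ell_j$ as
$$
|\omega_\tau|-|c_\tau|\,p\Big(\int_\R\d x_3\,\sin^2(\kappa x_3)\,
e_\tau^*V(\,\cdot\,,x_3)e_\tau\Big)p.
$$
The last term has norm at most
${\rm Const.}\,|c_\tau|\kappa^2\int_\R\d x_3\,\langle x_3\rangle^{2-\nu}=\O(\kappa)$. Hence
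$\ell_j(\Omega)-\ell_j(|\omega_\tau|)=\O(\kappa)$, uniformly in $j$. By \eqref{traces} and Lemma
\ref{arctan}, the last two numbers differ by $\O(1)$.
\end{proof}

\begin{Theorem}\label{thm_out}
Under Assumption \ref{assumption}, let $\varepsilon\in(0,1)$ and $\tau\in\{+,-\}$. As
$\lambda\to\tau m$ with $|\lambda|>m$, one has for both signs
\begin{align*}
\pi^{-1}\Tr\arctan\big[(1+\varepsilon)^{-1}\Omega(\lambda)\big]+\O(1)
&\le\pm\xi(\lambda;H_\pm,H_0)\\
&\le\pi^{-1}\Tr\arctan\big[(1-\varepsilon)^{-1}\Omega(\lambda)\big]+\O(1).
\end{align*}
The same estimates hold with $\Omega(\lambda)$ replaced by
$|\omega_\tau(\lambda)|=\frac12\big|\frac{\lambda+\tau m}{\lambda-\tau m}\big|^{1/2}pW_\tau p$.
\end{Theorem}

\begin{proof}
Here $Y_t(\lambda)=tB(\lambda)$, so \eqref{average} gives
$\mathcal N_\pm(s,\lambda)=\pi^{-1}\Tr\arctan[s^{-1}B(\lambda)]$. It remains to combine Propositions
\ref{reduction} and \ref{comparison}.
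\end{proof}

Theorem \ref{thm_in} is \cite[Thm.~6.5]{Tie09}, and the first assertion of Theorem \ref{thm_out}
contains \cite[Thm.~6.14]{Tie09}. Point (ii) of the proof of Proposition \ref{comparison} is needed
only for the second assertion. That assertion reduces the behaviour of $\xi$ on both sides of $\tau m$
to the single function
$$
N_\tau(s):=n_+(s;pW_\tau p),\qquad\hbox{at the scale}\qquad
s_\tau(\lambda):=|c_\tau(\lambda)|^{-1}=2\,\Big|\frac{\lambda-\tau m}{\lambda+\tau m}\Big|^{1/2}.
$$

\begin{Corollary}\label{Levinson}
Suppose that there is $\gamma\in[0,1)$ such that, as $s\searrow0$, one has $N_\tau(s)\to\infty$ and
$N_\tau(ts)/N_\tau(s)\to t^{-\gamma}$ for each $t>0$. Then, as $\lambda\to\tau m$,
\begin{align*}
\xi(\lambda;H_{-\tau},H_0)&=-\tau N_\tau\big(s_\tau(\lambda)\big)\big(1+o(1)\big)
&&\hbox{if }|\lambda|<m,\\
\xi(\lambda;H_\pm,H_0)&=\pm\frac{N_\tau\big(s_\tau(\lambda)\big)}{2\cos(\pi\gamma/2)}\big(1+o(1)\big)
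&&\hbox{if }|\lambda|>m.
\end{align*}
In particular,
$$
\lim_{\varepsilon\searrow0}
\frac{\xi\big(\tau m(1-\varepsilon)^{-1};H_{-\tau},H_0\big)}
{\xi\big(\tau m(1-\varepsilon);H_{-\tau},H_0\big)}=\frac1{2\cos(\pi\gamma/2)}\,.
$$
\end{Corollary}

\begin{proof}
We use a standard argument on regularly varying functions. Fix $\gamma'\in(\gamma,1)$. For all small
$s$ one has $N_\tau(s/2)\le2^{\gamma'}N_\tau(s)$. Iteration and monotonicity give
$N_\tau(ts)/N_\tau(s)\le1+(2/t)^{\gamma'}$ for all $t>0$ and all small $s$. By dominated convergence,
$$
\frac{\Tr\arctan(s^{-1}pW_\tau p)}{\pi N_\tau(s)}
=\int_0^\infty\d\mu(t)\,\frac{N_\tau(ts)}{N_\tau(s)}
\longrightarrow\int_0^\infty\d\mu(t)\,t^{-\gamma}=\frac1{2\cos(\pi\gamma/2)}
$$
as $s\searrow0$. Now divide the estimates of Theorems \ref{thm_in} and \ref{thm_out} by
$N_\tau\big(s_\tau(\lambda)\big)$, let $\lambda\to\tau m$, and then let $\varepsilon\searrow0$. This
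gives the first two formulas. The third follows because $s_\tau(m^2/\lambda)=s_\tau(\lambda)$.
\end{proof}

\begin{Remark}
By \cite[Lemmas 3.3--3.5]{Rai10}, the corollary applies in the following cases.
\begin{enumerate}
\item[(a)] Suppose that $W_\tau\in C^1(\R^2)$, that
$|\nabla W_\tau(x_\perp)|\le{\rm Const.}\,\langle x_\perp\rangle^{-\nu}$, and that
$W_\tau(x_\perp)=u(x_\perp/|x_\perp|)\,|x_\perp|^{1-\nu}\big(1+o(1)\big)$ at infinity, with
$u\not\equiv0$ continuous. Suppose also that $\a\a^*$ has an integrated density of states. Then
$\gamma=2/(\nu-1)$ and
$$
N_\tau(s)\sim\frac{b_0}{4\pi}\,s^{-\gamma}\int_{\mathbb S^1}\d\vartheta\,u(\vartheta)^\gamma.
$$
\item[(b)] Suppose that $\ln W_\tau(x_\perp)=-\eta|x_\perp|^{2\theta}\big(1+o(1)\big)$ at infinity,
with $\eta,\theta>0$. Then $\gamma=0$, and $N_\tau(s)$ is equivalent to
$$
\frac{b_0|\ln s|^{1/\theta}}{2\eta^{1/\theta}}\,,\qquad
\frac{|\ln s|}{\ln(1+2\eta/b_0)}\,,\qquad
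\frac\theta{\theta-1}\,\frac{|\ln s|}{\ln|\ln s|}
$$
for $\theta<1$, $\theta=1$ and $\theta>1$, respectively.
\item[(c)] Suppose that $W_\tau$ has compact support and a positive lower bound on some nonempty open
set. Then $\gamma=0$ and $N_\tau(s)\sim|\ln s|/\ln|\ln s|$.
\end{enumerate}
One recovers in this way the leading terms and the Levinson constants
$\big(2\cos\frac\pi{\nu-1}\big)^{-1}$ and $\frac12$ of
\cite[Prop.~6.10, Cors.~6.17 and 6.18]{Tie09}. In cases (b) and (c), those corollaries also assume
$|V(x)|\le{\rm Const.}\,\langle x_\perp\rangle^{-\nu_\perp}\langle x_3\rangle^{-\nu_3}$ with
$\nu_\perp,\nu_3>2$. This hypothesis is not needed here.
\end{Remark}

%--------------------------------------------------------------------------
\end{document}
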